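\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ko}{\mathcal{K}_o}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vt}{{\boldsymbol t}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\vnull}{{\boldsymbol 0}}
\newcommand{\LE}{\#}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

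\title[The discrete Meyer inequality]{The discrete Meyer inequality via translates of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freyer and Henk bounded the number of lattice points of an origin-symmetric convex body from below in terms of its coordinate slices, with the constant $4^{-(n-1)}$. We prove their theorem in a few lines and without auxiliary results, by packing translates of each slice into twice the body. A refinement of the argument replaces $4$ by $3$, and an example shows that the constant has to be exponentially small in the dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two classical inequalities of Geometric Tomography estimate the volume of a convex body $K\subseteq\R^n$, $n\geq2$, by means of the coordinate hyperplanes $\ve_i^\perp$. The upper bound, due to Loomis and Whitney \cite{lw}, uses projections. The lower bound, due to Meyer \cite{meyer}, uses slices and reads
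\begin{equation}
\label{eq:meyer}
\vol(K)^{\frac{n-1}{n}} \geq \frac{n!^{\frac1n}}{n}\Big(\prod_{i=1}^n \vol_{n-1}(K\cap\ve_i^\perp)\Big)^{\frac1n}.
\end{equation}
The Loomis--Whitney inequality remains true when the volume is replaced by the lattice point enumerator $\LE(K)=|K\cap\Z^n|$. This led Gardner, Gronchi and Zong \cite{ggz} to the following problem.

\begin{question}
Does \eqref{eq:meyer} hold for $\LE(\cdot)$, with some positive constant that depends only on $n$?
\end{question}

They settled the planar case, where the optimal constant is $1/\sqrt3$. Freyer and Henk \cite{fh} showed that the answer is negative for $n\geq3$, but positive within the class $\Ko^n$ of origin-symmetric convex bodies.

\begin{theorem}[{\cite[Theorem 1.1]{fh}}]
\label{thm:main}
Let $n\geq 2$ and $K\in\Ko^n$. Then
\begin{equation*}
\LE(K)^{\frac{n-1}{n}} > \frac{1}{4^{n-1}}\Big(\prod_{i=1}^n\LE(K\cap\ve_i^\perp)\Big)^{\frac1n}.
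\end{equation*}
\end{theorem}

The assumption $n\geq2$ is implicit in \cite{fh}, as both sides equal $1$ for $n=1$.

Our purpose is to give a simpler proof of this theorem. The only earlier proof we know is the original one. There, a dilation estimate is applied to each of the $n$ slices in order to pass to its points with even coordinates, and the product of these $n$ smaller sets is embedded into $(K\cap\Z^n)^{n-1}$ by a linear map. Strictness comes from the sumset inequality $|A+B|\geq|A|+|B|-1$, with a separate treatment of slices that contain no non-zero even point.

Here the slices are kept whole and are treated one at a time: disjoint lattice translates of a slice fit into $2K$, and the lattice points of $2K$ are counted modulo $4$. Strictness follows because an odd number cannot equal an even one. The passage to even points, the map on $n$-tuples, the sumset inequality and the case distinction are not needed.

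The closest earlier argument is the one that Freyer and Henk give for unconditional bodies \cite[Proposition 5.2]{fh}. They enclose the last slice in a box and move each of the other slices along the coordinate axis orthogonal to it. For a general symmetric body this breaks down, since the axes need not contain any non-zero lattice point of $K$. Our observation is that the axes can be dispensed with. It suffices to count the coordinate values that actually occur, and to translate by one lattice point for each value. Adding a set of representatives to a fibre is a standard device in additive combinatorics (see \cite[Section 2]{bg} and \cite[Lemma 4.1]{helfgott}), and it is applied to lines in \cite[Section 4]{fh}. Counting by residue classes goes back to Minkowski \cite{minkowski}. The resulting bound $\LE(2K)\leq4^n\LE(K)$ is a special case of \cite[Lemma 3.3]{fh}, and we include its two-sentence proof.

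We add two complements on the constant, neither of which is used for Theorem \ref{thm:main}. The first extends the constant of \cite[Proposition 5.2]{fh} from unconditional to all symmetric bodies.

\begin{theorem}
\label{thm:three}
Theorem \ref{thm:main} holds with $3^{n-1}$ in place of $4^{n-1}$.
\end{theorem}

Now let $c_n$ be the largest number such that
\begin{equation}
\label{eq:cn}
\LE(K)^{\frac{n-1}{n}} \geq c_n\Big(\prod_{i=1}^n\LE(K\cap\ve_i^\perp)\Big)^{\frac1n}\quad\text{for all }K\in\Ko^n.
\end{equation}
It is conjectured in \cite{fh} that $c_n=3^{\frac{1-n}{n}}$. It turns out, however, that an exponential loss cannot be avoided.

\begin{proposition}
\label{prop:example}
We have $c_n\leq\sqrt n\,2^{-n/4}$ for $n\geq2$, and $c_n<3^{\frac{1-n}{n}}$ for $n\geq6$.
\end{proposition}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. The two complements are proved in Section \ref{sec:constant}.

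\section{Preliminaries}
\label{sec:prelim}

We write $\K^n$ for the family of \emph{convex bodies}, i.e., non-empty compact convex subsets of $\R^n$; interior points are not required. The class $\Ko^n$ consists of those with $K=-K$. For $A,B\subseteq\R^n$ and $\lambda\in\R$ we put $A\pm B=\{\va\pm\vb:\va\in A,\vb\in B\}$ and $\lambda A=\{\lambda\va:\va\in A\}$, and $|A|$ is the cardinality of $A$. Convexity and symmetry give
\begin{equation*}
\lambda K\pm\mu K=(\lambda+\mu)K\quad\text{for }K\in\Ko^n\text{ and }\lambda,\mu\geq0.
\end{equation*}
For a given $K\in\Ko^n$ we abbreviate
\begin{equation*}
Z=K\cap\Z^n\quad\text{and}\quad Z_i=Z\cap\ve_i^\perp,\quad 1\leq i\leq n.
\end{equation*}

\section{The discrete Meyer inequality}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\leq i\leq n-1$, let $T_i\subseteq Z_n$ contain exactly one point for each value that the $i$th coordinate takes on $Z_n$. A point of $Z_n$ is determined by its first $n-1$ coordinates, so
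\begin{equation}
\label{eq:box}
|Z_n|\leq|T_1|\cdots|T_{n-1}|.
\end{equation}
The translates $\vt+Z_i$, $\vt\in T_i$, lie in distinct parallel hyperplanes and consist of lattice points of $2K$, so
\begin{equation}
\label{eq:stack}
|T_i|\,|Z_i|\leq\LE(2K).
\end{equation}
For $\vy\in2K\cap\Z^n$, the map $\vx\mapsto\frac14(\vx-\vy)$ sends $2K\cap(\vy+4\Z^n)$ injectively into $Z$. As there are $4^n$ residue classes modulo $4$, we get $\LE(2K)\leq4^n|Z|$. Altogether,
\begin{equation*}
\prod_{i=1}^n|Z_i|\leq\prod_{i=1}^{n-1}|T_i|\,|Z_i|\leq\big(4^n|Z|\big)^{n-1}.
\end{equation*}
The left-hand side is odd, because $\vnull\in Z_i=-Z_i$, and the right-hand side is even. Hence they are not equal, and taking $n$th roots gives the theorem.
\end{proof}

\begin{remark}
The steps \eqref{eq:box} and \eqref{eq:stack} use neither the symmetry of $K$ nor the fact that the hyperplanes pass through the origin. Thus, for all $K\in\K^n$ and $\vu_1,\dots,\vu_n\in\R^n$,
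\begin{equation*}
\prod_{i=1}^n\LE\big(K\cap(\vu_i+\ve_i^\perp)\big)\leq\LE(2K)^{n-1}.
\end{equation*}
\end{remark}

\section{Bounds on the optimal constant}
\label{sec:constant}

If the translation vectors are taken from $\frac12K$, the translated slices lie in $\frac32K$, and we may count modulo $3$. The price is a factor $2^{n-1}$ in \eqref{eq:box}. We recover it from the familiar fact that a difference set is about twice as large as the set itself, which is exploited in the same way in \cite[Lemma 3.3]{fh}.

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $Z$ lies on a line, then $Z_i=\{\vnull\}$ for some $i$, and so $\prod_{i=1}^n|Z_i|\leq|Z|^{n-1}$. We may therefore assume that $Z$ is not collinear. Then every finite set $X\subseteq\R^n$ satisfies
\begin{equation}
\label{eq:half}
X-X\subseteq Z\quad\Longrightarrow\quad|X|<\tfrac12|Z|.
\end{equation}
Indeed, let $|Z|=2r+1$, and let $\vnull=\vz_0<\vz_1<\dots<\vz_r$ be the non-negative points of $Z$ in the lexicographic order. Translate $X\neq\emptyset$ so that its least element is $\vnull$; then $X\subseteq\{\vz_0,\dots,\vz_r\}$. If these two sets were equal, the points $\vz_j-\vz_1$, $1\leq j\leq r$, would form an increasing sequence in $\{\vz_0,\dots,\vz_{r-1}\}$. This forces $\vz_j-\vz_1=\vz_{j-1}$ for all $j$ and makes $Z$ collinear. Hence $|X|\leq r$, which proves \eqref{eq:half}.

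The set $Z_n$ splits into at most $2^{n-1}$ classes modulo $2$. Let $A$ be a largest one, and choose $T_1,\dots,T_{n-1}$ as in Section \ref{sec:proof}, but from $\frac12A$ instead of $Z_n$. Then
\begin{equation*}
|Z_n|\leq2^{n-1}|A|\leq2^{n-1}|T_1|\cdots|T_{n-1}|.
\end{equation*}
The set $T_i+Z_i$ has $|T_i|\,|Z_i|$ elements. It is contained in $\frac32K$ and in a single translate of $\Z^n$, which is a union of $3^n$ cosets $\Gamma$ of $3\Z^n$. For each of them, $X=\frac13\big((T_i+Z_i)\cap\Gamma\big)$ satisfies $X-X\subseteq Z$. By \eqref{eq:half} we obtain $2|T_i|\,|Z_i|<3^n|Z|$, and therefore
\begin{equation*}
\prod_{i=1}^n|Z_i|\leq\prod_{i=1}^{n-1}2|T_i|\,|Z_i|<\big(3^n|Z|\big)^{n-1}.\qedhere
\end{equation*}
\end{proof}

The conjectured value of $c_n$ comes from a double pyramid with one long direction \cite[Example 3.2]{fh}. We modify that example by allowing $k$ long directions and by sharing exponentially many vertices of the base among them.

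\begin{proof}[Proof of Proposition \ref{prop:example}]
Write $n=k+m$ with $k,m\geq1$, and let
\begin{equation*}
V=\{0,1\}^m\setminus\{\vnull\},\qquad P=\conv(V\cup-V)\subseteq\R^m.
\end{equation*}
All $\vy\in P$ satisfy $|y_j|\leq1$ and $|y_j-y_l|\leq1$, whence $P\cap\Z^m=V\cup-V\cup\{\vnull\}$. Every $\vv\in V$ is a vertex of $P$: if $v_j=1$, then the face $P\cap\{y_j=1\}$ is a facet of $[0,1]^m$ and has $\vv$ as a vertex.

Fix a partition $V=V_1\cup\dots\cup V_k$. For $h\in\N$ put $q=2h+1$, $Q=[-h,h]^k$ and $Q_i=\{\vx\in Q:x_i=0\}$, and consider
\begin{equation*}
K_h=\conv\Big(\big(Q\times\{\vnull\}\big)\cup\bigcup_{i=1}^k\big(Q_i\times(V_i\cup-V_i)\big)\Big)\in\Ko^n.
\end{equation*}
We have $K_h\subseteq Q\times P$, so the fibre of $K_h$ over $\vnull\in P$ is $Q$. The fibre over $\vy\in V_i\cup-V_i$ is $Q_i$: as $\vy$ is a vertex of $P$, a convex combination lying over $\vy$ can only involve points lying over $\vy$. Consequently,
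\begin{align*}
\LE(K_h)&=q^k+2|V|\,q^{k-1},\\
\LE(K_h\cap\ve_i^\perp)&\geq(2|V_i|+1)\,q^{k-1}&&\text{for }1\leq i\leq k,\\
\LE(K_h\cap\ve_i^\perp)&\geq q^k&&\text{for }k<i\leq n.
\end{align*}
We insert this into \eqref{eq:cn} and let $h\to\infty$. Since $k(k-1)+km=k(n-1)$, the powers of $q$ cancel, and we find
\begin{equation}
\label{eq:limit}
c_n^{-n}\geq\prod_{i=1}^k(2|V_i|+1).
\end{equation}

For $k=2$, $|V_1|=2^{m-1}$ and $|V_2|=2^{m-1}-1$, the right-hand side equals $4^{n-2}-1$. This exceeds $3^{n-1}$ for $n\geq6$, which is the second assertion.

For the first one, take $k=\lfloor n/2\rfloor$ and a partition with $|V_i|\geq\lfloor(2^m-1)/k\rfloor$ for all $i$. Then $|V_i|+1\geq2^m/k$ and $km\geq(n^2-1)/4$, so \eqref{eq:limit} gives
\begin{equation*}
c_n\leq k^{\frac kn}\,2^{-\frac{km}{n}}\leq\sqrt{\frac n2}\;2^{-\frac n4+\frac1{4n}}\leq\sqrt n\,2^{-\frac n4}.\qedhere
\end{equation*}
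\end{proof}

\begin{thebibliography}{9}

\bibitem{bg}
E.~Breuillard and B.~Green.
\newblock Approximate groups, II: the solvable linear case.
\newblock {\em Q. J. Math.}, 62:513--521, 2011.

\bibitem{fh}
A.~Freyer and M.~Henk.
\newblock Bounds on the lattice point enumerator via slices and projections.
\newblock {\em Discrete Comput. Geom.}, 67:895--918, 2022.
\newblock Statements and proofs are cited from arXiv:2004.14097.

\bibitem{ggz}
R.~J. Gardner, P.~Gronchi, and C.~Zong.
\newblock Sums, projections, and sections of lattice sets, and the discrete covariogram.
\newblock {\em Discrete Comput. Geom.}, 34:391--409, 2005.

\bibitem{helfgott}
H.~A. Helfgott.
\newblock Growth in groups: ideas and perspectives.
\newblock {\em Bull. Amer. Math. Soc.}, 52:357--413, 2015.

\bibitem{lw}
L.~H. Loomis and H.~Whitney.
\newblock An inequality related to the isoperimetric inequality.
\newblock {\em Bull. Amer. Math. Soc.}, 55:961--962, 1949.

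\bibitem{meyer}
M.~Meyer.
\newblock A volume inequality concerning sections of convex sets.
\newblock {\em Bull. London Math. Soc.}, 20:151--155, 1988.

\bibitem{minkowski}
H.~Minkowski.
\newblock {\em Geometrie der Zahlen}.
\newblock Teubner, Leipzig, 1896.

\end{thebibliography}

\end{document}
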